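\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\too}{\longrightarrow}
\newcommand{\lb}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{#1}\ }
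\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Models of $\mu_{p^n,K}$ and Kummer sequences]
{Models of $\mu_{p^n,K}$ and Kummer sequences over a discrete valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work over an arbitrary discrete valuation ring $R$ with fraction field
$K$ and residue characteristic $p>0$. For every $n$, we show that each
finite flat model of $\mu_{p^n,K}$ is the kernel of an isogeny between
smooth affine $R$-group schemes of dimension $n$, with connected fibers,
which extends the Kummer isogeny. The dimension $n$ is optimal. We also
classify these models, and those of every finite diagonalizable $p$-group,
by lattices in a module of power series. This extends to all $n$ a theorem
of Tossici for $n=2$.
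\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and Conventions.} Throughout, $R$ is a discrete valuation
ring (d.v.r.) with uniformizer $\pi$, fraction field $K$ and residue field
$k$ of characteristic $p>0$. The valuation of $p$ is $e$, so $e=\infty$ in
equal characteristic. For a finite abelian $p$-group $\La$ we write
$\mu_\La$ for the diagonalizable group with character group
$\Hom(\La,\Q/\Z)$. A \emph{model} of $\mu_{\La,K}$ is a finite flat
$R$-group scheme $G$ with an isomorphism $G_K\simeq\mu_{\La,K}$. A
\emph{model map} is a morphism extending the identity of the generic fiber.
For a free abelian group $Y$ of finite rank we put $\T_Y=Y\otimes\G_m$. A
surjection $Y\to\La$ with kernel $Y'$ gives an isogeny $\T_{Y'}\to\T_Y$ with
kernel $\mu_\La$. Cohomology is fppf cohomology.

\bigskip

The surjection $\Z^n\to\Z/p^n\Z$ given by $(1,p,\dots,p^{n-1})$ yields the
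$n$-dimensional Kummer sequence
\begin{equation}\label{eq:kummer}
1\too\mu_{p^n,K}\too\G_{m,K}^n\too\G_{m,K}^n\too1,\qquad
(t_1,\dots,t_n)\longmapsto(t_1^p,\,t_2^p/t_1,\,\dots,\,t_n^p/t_{n-1}).
\end{equation}
Given a model $G$ of $\mu_{p^n,K}$, one would like to extend
\eqref{eq:kummer} to a resolution of $G$ by smooth $R$-group schemes, since
this describes $G$-torsors by equations of Kummer type. For $n=1$ such an
extension is classical (\cite{WW}). For the constant model $\Z/p^n\Z$ it is
the Kummer-Artin-Schreier-Witt sequence of Sekiguchi and Suwa (\cite{SS}).
Tossici (\cite{To}) found one for every model of $\mu_{p^2,K}$ over every
d.v.r., and classified these models.

For $n\ge3$, families of models have been constructed as kernels of isogenies
by Childs and Underwood (\cite{CU}) and by M\'ezard, Romagny and Tossici
(\cite{MRT1,MRT2}). For an arbitrary model one has B\'egueri's resolution
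(\cite[2.2.1]{Be}), whose terms have dimension $p^n$. Our main result treats
every model in dimension $n$.

\begin{thmintro}[\ref{thm:kummer}]
Let $R$ be any d.v.r.\ with residue characteristic $p$, and let $G$ be a model
of $\mu_{p^n,K}$. There is an exact sequence
\[
0\too G\too\cE_1\too\cE_2\too0
\]
with generic fiber \eqref{eq:kummer}, in which $\cE_1$ and $\cE_2$ are smooth
affine $R$-group schemes with connected fibers. Every $G$-torsor over a local
$R$-algebra is a pull-back of $\cE_1\to\cE_2$.
\end{thmintro}

The ring $R$ need not be complete, $k$ may be imperfect, $K$ may have either
characteristic, and $p=2$ is allowed. No extension of $R$ is made. The
dimension $n$ cannot be lowered in general (\ref{prop:sharp}). When $k$ is
separably closed we prove the same result for all diagonalizable groups of
order $p^n$.

M\'ezard, Romagny and Tossici conjectured in \cite{MRT1} that such a sequence
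exists with the $\cE_i$ \emph{filtered}, that is, successive extensions of
smooth one-dimensional models of $\G_{m,K}$. We do not assert this additional
property. Our groups are iterated N\'eron blow-ups of $\G_m^n$ along smooth
subgroups, and the proof uses the freedom of this larger class.

The classification extends as well. Write the completion of $R$ as $\fS/E\fS$,
where $\fS=C[[u]]$ for a Cohen ring $C$ of $k$, and $E$ is an Eisenstein
polynomial or $p$. Let $\vp$ be a Frobenius lift with $\vp(C)\subseteq C$ and
$\vp(u)=u^p$.

\begin{thmintro}[\ref{thm:class}]
Over any d.v.r.\ with residue characteristic $p$, the models of $\mu_{\La,K}$
are in bijection with the $\fS$-submodules $\M\subseteq\La\otimes\fS$ of finite
colength such that $E\M\subseteq\fS\vp(\M)\subseteq\M$. For $\La=\Z/p^n\Z$,
distinct ideals give non-isomorphic group schemes.
\end{thmintro}

For $R$ complete and $k$ perfect, such a bijection is known. It follows from
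the classification conjectured by Breuil and proved by Kisin (\cite{Ki}; see
\cite{La} for $p=2$ and equal characteristic). The ideals in question were
described by Caruso for $n=2$ (\cite[Appendix]{To}) and in \cite{MRT1} for all
$n$. For imperfect $k$ there are classifications, under further hypotheses, by
Cartier modules (\cite{Bo}) and by modules with a connection (\cite{Kim}). Here
the lattice alone suffices. Our proof uses none of these classifications, and
we do not compare our bijection with Kisin's functor.

After the preliminaries of \S\ref{sec:prel}, we attach in \S\ref{sec:tori} a
smooth model of $\G_{m,K}^d$ to a free $\vp$-stable lattice in $\fS^d$. In
\S\ref{sec:lattice} we read off a lattice $\M(G)$ from the $G$-torsors over the
closed unit disc. In \S\ref{sec:main} we write $\M(G)$ as a quotient of a free
$\vp$-stable lattice of rank $n$, and deduce the two theorems. The key point is
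to choose generators of $\M(G)$ according to their lowest term in $u$, whereas
those of \cite{MRT1} are chosen according to their lowest term in $p$. The
last section proves optimality.

Several tools are borrowed. The module $Q(G)$ of \S\ref{sec:lattice} is a
convergent variant of Oort's Cartier module (\cite{Oo}). The comparison of
$\fS$ with Witt vectors is inspired by \cite{VZ,La}. The logarithm of
\S\ref{sec:tori} is the one used in explicit reciprocity laws (\cite{Vo}), and
the contraction argument in \ref{prop:pres} is a form of Dwork's trick.

\section{Preliminaries}\label{sec:prel}

We assume that $R$ is complete until \S\ref{sub:final}.

\subsection{Models of diagonalizable group schemes}\label{sub:models}

For $\lb=\pi^l$ let $\cG^{(\lb)}=\Sp R[T,(1+\lb T)^{-1}]$, with the group law
for which $1+\lb T$ is a character. If $(p-1)l\le e$, the $p$-th power extends
to an isogeny $\cG^{(\lb)}\to\cG^{(\lb^p)}$, with kernel $G_{\lb,1}$. Every
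model of $\mu_{p,K}$ is one of these kernels, and a model map
$G_{\pi^l,1}\to G_{\pi^{l'},1}$ exists if and only if $l\ge l'$ (\cite{WW},
\cite[\S1]{To}).

Let $G$ be a model of $\mu_{\La,K}$. A subgroup $\La''\subseteq\La$ with
quotient $\La'$ gives, by schematic closure, an exact sequence of models
\begin{equation}\label{eq:dev}
0\too G''\too G\too G'\too0 .
\end{equation}
Fix a composition series of $\La$. Then $G$ has successive quotients
$G_{\pi^{l_i},1}$, and we put $d(G)=\sum l_i$. By the case of order $p$, a
model map $G_1\to G$ is an isomorphism if $d(G_1)=d(G)$. We call $G$
\emph{unipotent} if its Cartier dual $G^\vee$ is connected, that is, if all
$l_i$ are positive.

Since $G^\vee(R)=G^\vee(K)$, there is a model map $G\to\mu_{\La,R}$. The
maximal \'etale quotient of $G^\vee$ is generically constant, hence constant.
Its dual is a closed subgroup $\mu_{\La_0,R}\subseteq G$ with unipotent
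quotient $G^{\rm u}$, and
\begin{equation}\label{eq:unip}
G=G^{\rm u}\times_{\mu_{\La/\La_0}}\mu_\La ,
\end{equation}
because the natural map is a morphism of extensions of $G^{\rm u}$ by
$\mu_{\La_0}$. Thus models correspond bijectively to pairs
$(\La_0,G^{\rm u})$, with $G^{\rm u}$ a unipotent model of
$\mu_{\La/\La_0,K}$.

\subsection{Admissible lattices}

Fix a Cohen ring $C$ of $k$ and a Frobenius lift $\vp$ on $C$. Extend $\vp$ to
$\fS=C[[u]]$ by $\vp(u)=u^p$. Write $R=\fS/E\fS$ with $u\mapsto\pi$, where $E$
is Eisenstein of degree $e$ if $e<\infty$, and $E=p$ otherwise. The map
$\vp:\fS\to\fS$ is a local map of regular local rings of dimension two whose
closed fiber has length $p$. So it is flat, and base change along it multiplies
lengths by $p$.

If $M$ is a finitely generated abelian group and $\M\subseteq M\otimes\fS$ is a
submodule, we identify $\vp^*\M$ with $\fS\vp(\M)$. When $\M$ has finite
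colength $c(\M)$, we have $c(\vp^*\M)=p\,c(\M)$.

\begin{defn}
An \emph{admissible lattice} is a submodule $\M\subseteq\La\otimes\fS$ of finite
colength such that $E\M\subseteq\vp^*\M\subseteq\M$. It is \emph{unipotent} if
$\M\subseteq\La\otimes u\fS$.
\end{defn}

We use the following theorem of Fontaine (\cite[A.1.2.6]{Fo}). Finitely
generated $C$-modules $L$ with an isomorphism $\vp^*L\simeq L$ are equivalent to
continuous representations of the absolute Galois group of $k$ on finitely
generated $\Z_p$-modules. The trivial representation on $M$ corresponds to
$M\otimes_{\Z_p}C$.

\begin{lem}\label{lem:unip}
An admissible lattice is the inverse image of a unipotent admissible lattice in
$(\La/\La_0)\otimes\fS$, for a unique subgroup $\La_0$. Every such inverse image
is admissible.
\end{lem}

\begin{proof}
The image $L$ of $\M$ in $\La\otimes C$ is $\vp$-stable. The map $\vp^*L\to L$
is injective, hence bijective by lengths. By Fontaine's theorem
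$L=\La_0\otimes C$ for some $\La_0$. If $x\in\M$ reduces to $a\in\La_0$, then
$\vp^m(x)$ tends $u$-adically to $a$. So $\M$ and $\vp^*\M$ contain
$\La_0\otimes\fS$, and the assertions follow.
\end{proof}

\subsection{Witt vectors}

For $r\ge1$ let $\cW_r\subseteq W(R)$ consist of the Witt vectors whose
components lie in $\pi^rR$ and tend to $0$. Put $\cW=\cW_1$. These are ideals
stable under $F$ and $V$ (apply \cite[\S2.2]{MRT2} modulo each power of $\pi$).
Moreover $F\cW_r\subseteq\cW_{r+1}$.

Let $\kappa:\fS\to W(\fS)\to W(R)$ be the ring homomorphism whose first arrow
has ghost components $(\vp^j)_{j\ge0}$. It satisfies $\kappa\vp=F\kappa$ and
$\kappa(u)=[\pi]$, so $\kappa(u^r\fS)\subseteq\cW_r$. The first two components
of $\kappa(E)$ are $0$ and the image of the unit $(\vp(E)-E^p)/p$. Hence
$\kappa(E)=V(\varepsilon)$ with $\varepsilon\in W(R)^\times$. Put
$\theta(w)=V(\varepsilon w)$. Then, for $s\in\fS$,
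\begin{equation}\label{eq:theta}
\kappa(s)\theta(w)=\theta(\kappa\vp(s)\,w),\qquad
\kappa(Es)=\theta(\kappa\vp(s)).
\end{equation}
Looking at the component $w_0$, we find that
$\cW_r=\kappa(u^r\fS)+\theta(\cW_r)$ and that the sequence
\begin{equation}\label{eq:exact}
0\too u\fS\xrightarrow{\ (E,\ \kappa\vp)\ }u\fS\oplus\cW
\xrightarrow{\ \kappa-\theta\ }\cW\too0
\end{equation}
is exact. Its terms are torsion free, so it stays exact after tensoring with
$\La$.

\begin{lem}\label{lem:Theta}
Let $N\ge1$, $D=\cW/(p\cW+\cW_N)$ and $\overline D=D/\kappa(u\fS)$.
\begin{itemize}
\item[(i)] The map $\theta$ induces a bijection
$D/\kappa\vp(u\fS)\to\overline D$.
\item[(ii)] Let $\Theta:\overline D\to\overline D$ be the inverse of this
bijection followed by the projection. Then $\Theta$ is $\vp$-semilinear, and
every element of $\overline D$ is killed by a power of $\Theta$.
\end{itemize}
\end{lem}

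\begin{proof}
By \eqref{eq:exact}, $\theta$ induces a bijection
$\cW/\kappa\vp(u\fS)\to\cW/\kappa(u\fS)$. It matches the images of $p\cW$ on the
two sides, and also those of $\cW_N$. This proves (i).

Semilinearity follows from \eqref{eq:theta}. In $\cW_r/\cW_{r+1}$ addition is
componentwise, and an element of $W(R)$ acts by a scalar on each component.
Let $w\in\cW_r$ satisfy $w_i\in\pi^{r+1}R$ for $i\ge j$, where $j\ge1$. Write
$w=\kappa(u^rs)+\theta(w')$ with $w'\in\cW_r$, so that $w'$ represents
$\Theta(w)$. Since $\kappa(u^rs)\equiv[w_0]$ modulo $\cW_{r+1}$, we have
$w'_i\in\pi^{r+1}R$ for $i\ge j-1$. Hence $\Theta^j(w)$ is represented in
$\cW_{r+1}$. Repeating this we reach $\cW_N$.
\end{proof}

\subsection{The Artin-Hasse exponential}

We write $R\langle T_1,\dots,T_m\rangle$ for the $\pi$-adic completion of the
polynomial ring, and put
\[
A=R\langle T\rangle,\qquad U_r=1+\pi^rTA,\qquad U=U_1.
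\]
The ring $A$ is a regular domain with $\Pic(A)=0$ and
$A^\times=R^\times\times U$. The group $U$ is torsion free, and $U/U_r$ is
killed by a power of $p$. For a prime $q$, the norm $N_q:U\to U$ along
$T\mapsto T^q$ is given by $N_q(g)(T^q)=\prod_{i=0}^{q-1}g(\zeta_q^iT)$,
computed in $A\otimes_\Z\Z[\zeta_q]$.

Let $E_p(T)=\exp(\sum_jT^{p^j}/p^j)$ and $E_p(w;T)=\prod_iE_p(w_iT^{p^i})$. The
map $w\mapsto E_p(w;T)$ is a homomorphism $\cW\to U$. The following standard
identities are checked on ghost components, for $a\in R$ and
$c=(c_i)\in W(R)$:
\begin{equation}\label{eq:AH}
\begin{aligned}
E_p([a]w;T)&=E_p(w;aT), & E_p(Vw;T)&=E_p(w;T^p),\\
E_p(Fw;T)&=N_pE_p(w;T), &
E_p(cw;T)&=\textstyle\prod_{i\ge0}E_p(F^iw;c_iT^{p^i}).
\end{aligned}
\end{equation}
The last product converges $\pi$-adically. Each $g\in U$ is uniquely a
$\pi$-adically convergent product $\prod_{p\nmid m}E_p(w^{(m)};T^m)$ with
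$w^{(m)}\in\cW$. It lies in $U_r$ if and only if all $w^{(m)}$ lie in $\cW_r$.
So $\mathrm{pr}(g)=E_p(w^{(1)};T)$ is a projector which exhibits $\cW$ as a
direct summand of $U$.

\begin{lem}\label{lem:pr}
Let $M$ be a finitely generated abelian group, and let $H\subseteq M\otimes U$ be
a subgroup containing the image of some $M\otimes U_r$. If $H$ is stable under
$\nu_q:g\mapsto N_q(g)(T^q)$ for all primes $q\ne p$, then it is stable under
$\mathrm{pr}$.
\end{lem}

\begin{proof}
The operator $\nu_q$ raises the $m$-th factor to the power $q$ if $q\mid m$, and
kills it otherwise. Modulo $U_r$, an element has finitely many factors and $q$
is invertible. So on this element $\mathrm{pr}$ agrees, modulo $U_r$, with a
finite product of the operators $1-q^{-1}\nu_q$.
\end{proof}

For $x\in M\otimes u\fS$ we put $e_x(T)=E_p(\kappa(x);T)\in M\otimes U$. If
$s\in\fS$ and $\kappa(s)=(s_i)$, then \eqref{eq:theta} and \eqref{eq:AH} give
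\begin{equation}\label{eq:ex}
e_{sx}(T)=\prod_{i\ge0}e_{\vp^i(x)}(s_iT^{p^i}),\qquad
e_{Ex}(T)=\prod_{i\ge0}e_{\vp^{i+1}(x)}(\varepsilon_iT^{p^{i+1}}).
\end{equation}

\begin{lem}\label{lem:rankone}
Let $x\in uk[[u]]=\Z/p\Z\otimes u\fS$ have order $m$ in $u$, with
$(p-1)m\le pe$. Then $e_x(T)\in U/U^p$ is not in the image of $U_{m+1}$.
\end{lem}

\begin{proof}
Lift $x$ to $u^m$ times a unit. If the lemma fails, there are $h\in U$ and
$c\in R^\times$ with $h^p\equiv1+c\pi^mT \bmod\pi^{m+1}$. Write $h=1+\pi^rg$,
where $g$ has nonzero reduction $\bar g\in Tk[T]$. For $m'=\min(pr,e+r)$ we have
\[
h^p-1\equiv\pi^{pr}g^p+p\pi^rg\not\equiv0\pmod{\pi^{m'+1}},
\]
so $m'=m$. The bound on $m$ forces $pr\le e+r$. Then the reduction of
$(h^p-1)/\pi^m$ has degree $p\deg\bar g>1$, a contradiction.
\end{proof}

\section{Smooth models of tori}\label{sec:tori}

Let $Y$ be a free abelian group of rank $d$.

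\subsection{Frobenius lattices}

\begin{defn}
A \emph{$\vp$-lattice in $Y$} is a $\vp$-stable submodule
$\fP\subseteq Y\otimes u\fS$ which contains some $Y\otimes u^N\fS$, and such that
$(Y\otimes\fS)/\fP$ has no $p$-torsion. It is free of rank $d$, by the
Auslander-Buchsbaum formula. A basis $x_1,\dots,x_d$ is \emph{adapted} if
$\vp(x_i)\in\sum_{h<i}\fS x_h+u\fP$ for all $i$.
\end{defn}

Since $\vp^j(\fP)\subseteq Y\otimes u^{p^j}\fS$, the operator $\vp$ is nilpotent
on the free $C$-module $\fP/u\fP$. The kernels of its powers are direct
summands, so adapted bases exist. Apply the same argument to a $\vp$-stable
direct summand of $\fP/u\fP$ and to the quotient by it. This shows that any
such summand is spanned by the first vectors of an adapted basis.

Let $B=C[T_1,\dots,T_m][[u]]$ with $\vp(T_i)=T_i^p$, so that
$B/EB=R\langle T_1,\dots,T_m\rangle$. Using $\fS\to W(\fS)$ in place of $\kappa$,
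we lift $e_x$ to
\[
e_x(a)=\exp\Big(\sum_{j\ge0}\vp^j(x)a^{p^j}/p^j\Big)\in Y\otimes(1+uB),
\qquad x\in Y\otimes u\fS,\quad a\in B.
\]
Note that $e_{ux}(a)=e_x(ua)$. The homomorphism $\ell=(1-\vp/p)\log$ is injective
on $Y\otimes(1+uB)$, because $\vp$ raises the order in $u$. We define the group
\[
\Gamma_\fP(B)=\{t\in Y\otimes(1+uB)\ ;\ \ell(t)\in\fP\otimes_\fS B\}.
\]

\begin{lem}\label{lem:coord}
For $x\in\fP$ and $a\in B$ we have $e_x(a)\in\Gamma_\fP(B)$. For every adapted
basis, the map $(a_i)\mapsto\prod_ie_{x_i}(a_i)$ is a bijection
$B^d\to\Gamma_\fP(B)$.
\end{lem}

\begin{proof}
We have
\[
\ell(e_x(a))=xa+\sum_{j\ge1}\vp^j(x)\,\delta_j(a),\qquad
\delta_j(a)=\frac{a^{p^j}-\vp(a)^{p^{j-1}}}{p^j}\in B .
\]
This gives the first assertion. The class of $\delta_j(a)$ modulo $u^r$ depends
only on that of $a$, since $B/u^rB$ has no $p$-torsion. As the basis is adapted,
the $h$-th coordinate of $\ell(\prod_ie_{x_i}(a_i))$ has the form
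\[
a_h+f_h(a_{h+1},\dots,a_d)+u\,g_h(a_1,\dots,a_d),
\]
where the maps $f_h$ and $g_h$ preserve congruences modulo each $u^r$. Such a
system has a unique solution modulo $u^r$ for any right-hand side, by induction
on $r$ and descending induction on $h$.
\end{proof}

\subsection{The group schemes $\cE_\fP$}

Let $\cE$ be a smooth affine $R$-group scheme and $H\subseteq\cE_k$ a smooth
closed subgroup. The N\'eron blow-up of $\cE$ along $H$ is a smooth affine group
scheme with the same generic fiber. Its points in a flat $R$-algebra are the
points of $\cE$ which reduce into $H$ (\cite[\S3.2]{BLR}).

Suppose that $\cE$ comes from $\T_Y$ by finitely many such blow-ups, and let
$A'$ be a flat $R$-algebra. Then $\cE(A')\subseteq\T_Y(A')$. Evaluating a finite
set of generators of $\mathcal O(\cE)\subseteq\mathcal O(\T_Y)[1/\pi]$ gives two
facts.
\begin{itemize}
\item[(a)] Let $A'\to A''$ be a map of flat $R$-algebras which is injective
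modulo $\pi$. A point of $\T_Y(A')$ lies in $\cE(A')$ if its image lies in
$\cE(A'')$.
\item[(b)] For $N$ large, a point of $\T_Y(A')$ which is congruent modulo $\pi^N$
to a point of $\cE(A')$ lies in $\cE(A')$, and the two points have the same image
in $\cE(A'/\pi A')$.
\end{itemize}

\begin{prop}\label{prop:torus}
To a $\vp$-lattice $\fP$ in $Y$ is attached a group scheme $\cE_\fP$, obtained
from $\T_Y$ by finitely many N\'eron blow-ups along smooth connected subgroups,
with the following properties.
\begin{itemize}
\item[(i)] For every adapted basis, $\prod_ie_{x_i}(T_i)$ is a point of $\cE_\fP$
which identifies the $\pi$-adic completion of $\mathcal O(\cE_\fP)$ with
$R\langle T_1,\dots,T_d\rangle$. In particular the special fiber is an affine
space, hence is connected and unipotent.
\item[(ii)] For $x\in\fP$ we have $e_x(T)\in\cE_\fP(A)$.
\item[(iii)] Let $A'$ be a flat $R$-algebra with $\Pic(A')=0$ and with $\pi$ in
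its Jacobson radical. Then $H^1(A',\cE_\fP)=0$.
\end{itemize}
\end{prop}

\begin{proof}
By \ref{lem:coord}, the coordinates given by two adapted bases are related by
mutually inverse substitutions. So it suffices to prove (i) for one adapted
basis. The same lemma shows that (i) implies (ii).

If $\fP=Y\otimes u\fS$, we blow up the unit element and get $(\cG^{(\pi)})^d$.
Then (i) holds because $E_p(\pi T)\equiv1+\pi T\bmod\pi^2$.

In general let $\fP_m$ be the $p$-saturation of $\fP+Y\otimes u^m\fS$ in
$Y\otimes\fS$. These are $\vp$-lattices, with $\fP_1=Y\otimes u\fS$, with
$u\fP_m\subseteq\fP_{m+1}\subseteq\fP_m$, and with $\fP_m=\fP$ for large $m$. By
induction we may assume that $u\fP'\subseteq\fP\subseteq\fP'$ and that
$\cE_{\fP'}$ has been constructed.

Since $\fP'/\fP$ has no $p$-torsion, $\fP/u\fP'$ is a $\vp$-stable direct summand
of $\fP'/u\fP'$. Choose an adapted basis $x_1,\dots,x_d$ of $\fP'$ whose first
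$r$ vectors span it. Then
\[
ux_{r+1},\dots,ux_d,\ x_1,\dots,x_r
\]
is an adapted basis of $\fP$. By \ref{lem:coord}, $\Gamma_\fP(B)$ consists of the
$\prod_ie_{x_i}(a_i)$ with $a_{r+1},\dots,a_d\in uB$. This is a group for every
$B$, so
\[
H=\{T_{r+1}=\dots=T_d=0\}\subseteq(\cE_{\fP'})_k
\]
is a subgroup. Let $\cE_\fP$ be the blow-up of $\cE_{\fP'}$ along $H$. Its
completion has coordinates $T_1,\dots,T_r,T_{r+1}/\pi,\dots,T_d/\pi$. Since
$e_{ux}(T)=e_x(\pi T)$ over $R$, this proves (i).

For (iii), use the exact sequence of \'etale sheaves on $\Sp A'$
\[
0\too\cE_\fP\too\cE_{\fP'}\too i_*\big((\cE_{\fP'})_k/H\big)\too0,
\]
where $i$ is the inclusion of the special fiber. The subscheme
$\{T_1=\dots=T_r=0\}$ is a section of $(\cE_{\fP'})_k\to(\cE_{\fP'})_k/H$.
By (i), a point of $\cE_{\fP'}(A'/\pi A')$ lifts to the completion of $A'$. The
lift can be approximated by points of $\T_Y(A')$, so by (a) and (b) the point
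lifts to $\cE_{\fP'}(A')$. Hence the sequence is exact on global sections, and
$H^1(A',\cE_\fP)$ injects into $H^1(A',\cE_{\fP'})$. The same holds for the first
blow-up, and $H^1(A',\T_Y)=0$.
\end{proof}

\section{The lattice of a model}\label{sec:lattice}

In this section $G$ is a unipotent model of $\mu_{\La,K}$.

\subsection{Torsors over the unit disc}

A generic section of a finite scheme over a normal domain extends. Therefore
\[
H^1(A,G)\too H^1(A,\mu_\La)=\La\otimes A^\times
\]
is injective. The classes which are trivial at $T=0$ form a functorial direct
summand of $H^1(A,G)$. We regard it as a subgroup $H(G)\subseteq\La\otimes U$.

\begin{lem}\label{lem:H}\leavevmode
\begin{itemize}
\item[(i)] $H(G_{\pi^l,1})$ is the image of $U_{pl}$ in $U/U^p$.
\item[(ii)] If $G''$ has order $p$ in \eqref{eq:dev}, then
$0\to H(G'')\to H(G)\to H(G')\to0$ is exact.
\item[(iii)] $H(G)$ is stable under the substitutions $T\mapsto aT^m$, for
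$a\in R$ and $m\ge1$, and under all the norms $N_q$.
\item[(iv)] $H(G)$ contains the image of $\La\otimes U_r$ for large $r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lb=\pi^l$ with $l\ge1$. On the \'etale site of $A$, the sheaf $\cG^{(\lb)}$
is the kernel of the surjective reduction map of $\G_m$ modulo $\lb$. Units of
$A/\lb A$ lift to $A$, and $\Pic(A)=\Pic(A/\lb A)=0$. Hence
$H^1(A,\cG^{(\lb)})=0$, and $H^2(A,\cG^{(\lb)})$ injects into $H^2(A,\G_m)$. The
isogeny defining $G_{\lb,1}$ now gives (i). It also shows that $H^2(A,G_{\lb,1})$
injects into $H^2(A,\G_m)$, hence into $H^2(A,\mu_p)$.

In (ii) only surjectivity needs proof. The obstruction to lifting a $G'$-torsor
lies in $H^2(A,G'')$. Its image in $H^2(A,\mu_p)$ vanishes, because
$\La\otimes A^\times\to\La'\otimes A^\times$ is onto. So the obstruction is zero.

In (iii) the substitutions are pull-backs. For the norms we use the functorial
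isomorphism $H^1(A,G)\simeq\Ext^1_A(G^\vee,\G_m)$ of \cite{Wa}. Let $f$ be the
finite free map $T\mapsto T^q$. Given an extension, apply $f_*$, which preserves
its exactness since $R^1f_*\G_m=0$. Then pull back along $G^\vee\to f_*G^\vee$
and push out along the norm $f_*\G_m\to\G_m$. This operation is functorial in
$G$, and for $\mu_\La$ it is the norm on units.

If $e<\infty$, then (iv) holds because $U_r$ consists of $|\La|$-th powers for
large $r$. If $e=\infty$, write $\mu_\La=\prod_j\mu_{q_j}$ with coordinates $t_j$.
Let $G_N$ be the product of the kernels of the isogenies
$q_j:\cG^{(\pi^N)}\to\cG^{(\pi^{Nq_j})}$. Its Hopf algebra is generated by the
$(t_j-1)/\pi^N$, so it contains that of $G$ for large $N$. Then
$H(G)\supseteq H(G_N)$, and $H(G_N)$ contains the image of $\La\otimes U_r$ for
$r\ge N|\La|$.
\end{proof}

\subsection{Description of $\M(G)$}

\begin{defn}
We put
\begin{align*}
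Q(G)&=\{w\in\La\otimes\cW\ ;\ E_p(w;T)\in H(G)\},\\
J(G)&=\{x\in\La\otimes u\fS\ ;\ \kappa(x)\in Q(G)\},\\
\M(G)&=\{x\in\La\otimes u\fS\ ;\ \vp(x)\in J(G)\}.
\end{align*}
\end{defn}

By \eqref{eq:AH} and \ref{lem:H}(iii),(iv), $Q(G)$ is a $W(R)$-module stable under
$F$ and $V$. So $J(G)$ and $\M(G)$ are $\vp$-stable $\fS$-modules, and
\eqref{eq:theta} gives
\begin{equation}\label{eq:EM}
E\M(G)+\vp^*\M(G)\subseteq J(G).
\end{equation}
By \ref{lem:pr}, $Q(G)=\mathrm{pr}\,H(G)$ is a functorial direct summand of $H(G)$.
Hence \ref{lem:H}(ii) also holds for $Q$, and $Q(G_{\pi^l,1})$ is the image of
$\cW_{pl}$. Together with \ref{lem:rankone}, this gives
\begin{equation}\label{eq:orderp}
J(G_{\pi^l,1})=u^{pl}k[[u]],\qquad \M(G_{\pi^l,1})=u^lk[[u]].
\end{equation}

\begin{prop}\label{prop:lattice}
$\M(G)$ is a unipotent admissible lattice of colength $d(G)$, and
$J(G)=\vp^*\M(G)$.
\end{prop}

\begin{proof}
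We use induction on $|\La|$, the case $\La=0$ being trivial. Take \eqref{eq:dev}
with $G''=G_{\pi^l,1}$. The main point is that $\M(G)\to\M(G')$ is onto.

Let $\widetilde Q\subseteq\La\otimes\cW$ be the inverse image of $Q(G')$. Let
$\widetilde J$ and $\widetilde\M$ be the inverse images of $J(G')$ and $\M(G')$ in
$\La\otimes u\fS$. By the exactness of $Q$,
\[
\widetilde Q/Q(G)=(\La''\otimes\cW)/Q(G'')=\cW/(p\cW+\cW_{pl})=:D .
\]
So $\kappa$ induces an $\fS$-linear map $z:\widetilde J\to D$. For
$m\in\widetilde\M$, both $Em$ and $\vp(m)$ lie in $\widetilde J$, and
\begin{equation}\label{eq:z}
z(Em)=\theta\big(z(\vp(m))\big).
\end{equation}
Let $Z$ be the image of $\widetilde J$ in $\overline D=D/\kappa(u\fS)$. By
induction $\widetilde J=\fS\vp(\widetilde\M)+\La''\otimes u\fS$, so $Z$ is
generated by the classes of the $z(\vp(m))$. By \eqref{eq:z} these classes lie in
$\Theta(Z)$. Thus $Z\subseteq\fS\Theta(Z)$, and by semilinearity
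$Z\subseteq\fS\Theta^j(Z)$ for all $j$. Since $Z$ is finitely generated,
\ref{lem:Theta}(ii) gives $Z=0$.

Now \eqref{eq:z} and \ref{lem:Theta}(i) show that $z(\vp(m))=z(\vp(s))$ for some
$s\in\La''\otimes u\fS$. Then $m-s\in\M(G)$, which proves the surjectivity.

The kernel of $\M(G)\to\M(G')$ is $\M(G'')$, so $\M(G)$ has colength $d(G)$ by
\eqref{eq:orderp}. Since $0\to J(G'')\to J(G)\to J(G')$ is exact, $J(G)$ has
colength at least $p\,d(G)$. But it contains $\vp^*\M(G)$, which has exactly this
colength. So the two are equal, and \eqref{eq:EM} shows that $\M(G)$ is
admissible.
\end{proof}

\section{Models of $\mu_{p^n,K}$}\label{sec:main}

In \S\ref{sub:pres} and \S\ref{sub:isog}, $\La$ has order $p^n$ and $\M$ is a
unipotent admissible lattice. We also assume there that
\begin{equation}\label{eq:hyp}
\La=\Z/p^n\Z\quad\text{or}\quad k\text{ is separably closed}.
\end{equation}

\subsection{A presentation of rank $n$}\label{sub:pres}

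\begin{prop}\label{prop:pres}
There are a surjection $\rho:Y=\Z^n\to\La$ and a $\vp$-lattice $\fN$ in $Y$ such
that $\rho(\fN)=\M$, and such that a basis of $\fN$ has determinant $u^{c(\M)}$ up
to a unit. For $\La=\Z/p^n\Z$ we can take $\rho=(1,p,\dots,p^{n-1})$.
\end{prop}

\begin{proof}
\step{Choice of generators.}
Let $L_v\subseteq\La\otimes C$ be the module of coefficients of $u^v$ in the
elements of $\M\cap(\La\otimes u^v\fS)$. The $L_v$ increase from $L_0=0$ to
$\La\otimes C$, and $\vp(L_v)\subseteq L_{pv}$. Refine them to a composition
series with terms $\langle\bar z_j,\dots,\bar z_n\rangle$. Then there are integers
$v_1\ge\dots\ge v_n\ge1$ with
\[
L_v=\langle\bar z_i\ ;\ v_i\le v\rangle,\qquad c(\M)=\sum_iv_i .
\]
In the cyclic case we take $\bar z_i=p^{i-1}$. Choose $m_i=u^{v_i}z_i\in\M$ with
$z_i\equiv\bar z_i\bmod u$. By successively cancelling lowest terms, we get
\begin{equation}\label{eq:division}
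\M\cap(\La\otimes u^v\fS)=\sum_iu^{\max(0,\,v-v_i)}\,\fS\,m_i .
\end{equation}
We regard $z=(z_i)$ and $\bar z=(\bar z_i)$ as row vectors.

\step{The Frobenius modulo $u$.}
We claim that there are $\rho$ and $\bar h,\bar X\in\GL_n(C)$ such that
\[
\vp(\bar z)=\bar z\bar h,\qquad \vp(\bar X)=\bar X\bar h,\qquad
\rho\bar X=\bar z,\qquad \bar h_{ij}=0\ \text{ if }v_i>pv_j .
\]
In the cyclic case, take $\bar h=\bar X=1$ and $\rho=\bar z$.

Suppose that $k$ is separably closed. We choose the columns of $\bar h$ by
descending induction on $j$, keeping them independent modulo $p$. Let
$P\subseteq C^n$ be spanned by the basis vectors with $v_i\le pv_j$, and let
$S\subseteq P$ be spanned by the columns already chosen. Base change along
$\vp:C\to C$ is exact and preserves lengths. So $\bar z(S)$ has length $n-j$ and
does not contain $\vp(\bar z_j)$. In the surjection
\[
P/S\too L_{pv_j}/\bar z(S)
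\]
the source is therefore free, of rank equal to the length of the target.

Suppose that every preimage of $\vp(\bar z_j)$ in $P$ lies in $S+pP$. Then the
kernel of this surjection is contained in $p(P/S)$, and equals it by lengths.
This gives $\vp(\bar z_j)\in\bar z(S)$, a contradiction. So some preimage lies
outside $S+pP$, and we take it as the $j$-th column.

The matrix $\bar X$ now exists by Fontaine's theorem. The row
$\rho=\bar z\bar X^{-1}$ is fixed by $\vp$, so its entries lie in $\La$. They
generate $\La$, since those of $\bar z$ generate $\La\otimes C$.

\step{Construction of $\fN$.}
The element $\vp(m_j)-\sum_i\bar h_{ij}u^{pv_j-v_i}m_i$ of $\M$ has order greater
than $pv_j$ in $u$. By \eqref{eq:division} we can write
\[
\vp(m_j)=\sum_i\Phi_{ij}m_i,\qquad \Phi_{ij}=u^{pv_j-v_i}h_{ij}\in\fS,
\qquad h_{ij}\in\bar h_{ij}+u\fS .
\]
Then $h\in\GL_n(\fS)$ and $\vp(z)=zh$. The map $X\mapsto\vp(X)h^{-1}$ is a $u$-adic
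contraction of the set of matrices congruent to $\bar X$ modulo $u$. Let
$X\in\GL_n(\fS)$ be its fixed point. The row $\rho X-z$ vanishes modulo $u$ and is
fixed by $y\mapsto\vp(y)h^{-1}$, so $\rho X=z$.

Let $X_i$ be the columns of $X$, and let $\fN$ be spanned by the $u^{v_i}X_i$. We
have
\[
\vp(u^{v_j}X_j)=\sum_i\Phi_{ij}u^{v_i}X_i,\qquad \rho(u^{v_i}X_i)=m_i .
\]
So $\fN$ is a $\vp$-lattice with the required properties.
\end{proof}

Put $Y'=\ker\rho$ and $\fN'=\fN\cap(Y'\otimes\fS)$, so that $\M=\fN/\fN'$. Since
$(Y'\otimes\fS)/\fN'$ embeds in $(Y\otimes\fS)/\fN$, the module $\fN'$ is a
$\vp$-lattice in $Y'$. Also $\vp^*\fN$, with basis $u^{pv_i}\vp(X_i)$, is a
$\vp$-lattice in $Y$.

\begin{lem}\label{lem:tight}
We have $\fN'+\vp^*\fN=E\fN+\vp^*\fN$.
\end{lem}

\begin{proof}
The module $\fN/(E\fN+\vp^*\fN)$ is the cokernel of $\Phi$ on $R^n$. Up to a unit
$\det\Phi=u^{(p-1)c(\M)}$, so this cokernel has length $(p-1)c(\M)$. Since $\M$ is
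admissible, it surjects onto $\fN/(\fN'+\vp^*\fN)=\M/\vp^*\M$, which has the same
length.
\end{proof}

\subsection{The isogeny and its kernel}\label{sub:isog}

We put $\cE_1=\cE_{\fN'}$ and $\cE_2=\cE_{\vp^*\fN}$. Let $B_1$ and $B_2$ be the
$\pi$-adic completions of their Hopf algebras.

\begin{prop}\label{prop:isogeny}
The isogeny $\T_{Y'}\to\T_Y$ induces a faithfully flat homomorphism
$f:\cE_1\to\cE_2$. Its kernel $G_1$ is a unipotent model of $\mu_{\La,K}$, and
$\M(G_1)=\M$.
\end{prop}

\begin{proof}
\step{Existence of $f$.}
Let $y\in\fN'$. By \ref{lem:tight} we have $y=x+Eb$ with $x\in\vp^*\fN$ and
$b\in\fN$. By \eqref{eq:ex}, \ref{prop:torus}(ii) and fact (b), the image
$e_x(T)e_{Eb}(T)$ of $e_y(T)$ lies in $\cE_2(A)$. By \ref{prop:torus}(i), the
universal point of $\cE_1$ therefore maps into $\cE_2(B_1)$. Fact (a) now gives
$f$.

\step{Flatness of $f$.}
Both groups are smooth, with connected fibers of dimension $n$. So it suffices to
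show that $f_{\bar k}$ is surjective. Otherwise its cokernel is a nonzero smooth
connected unipotent group. Then there is a nonzero homomorphism
$\xi:(\cE_2)_{\bar k}\to\G_a$ with $\xi\circ f=0$.

For $x\in\vp^*\fN$ put $\xi_x(T)=\xi(e_x(T))\in T\bar k[T]$. This is additive in
$x$. Reducing the identity $e_{\vp(x)}(T^p)=\prod_ie_x(\zeta_p^iT)$ along
$\zeta_p\mapsto1$, we get $\xi_{\vp(x)}(T^p)=p\,\xi_x(T)=0$. So \eqref{eq:ex}
gives, for $s\in\fS$ and $b\in\fN$,
\[
\xi_{sx}(T)=\xi_x(s_0T),\qquad \xi(e_{Eb}(T))=\xi_{\vp(b)}(\varepsilon_0T^p).
\]
Since $\xi\ne0$, some $\xi_x$ is nonzero by \ref{prop:torus}(i). By the first
formula the degrees of the $\xi_x$ have a maximum $\delta\ge1$, which is attained
at $\vp(b)$ for a basis vector $b$ of $\fN$. By \ref{lem:tight} write $Eb=y+x$ with
$y\in\fN'$ and $x\in\vp^*\fN$. As $\xi$ kills $e_y(T)$, we get
$\xi_{\vp(b)}(\varepsilon_0T^p)=\xi_x(T)$. Since $\varepsilon_0$ is a unit, this
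gives $p\delta\le\delta$, a contradiction.

\step{Finiteness of $G_1$.}
The group $G_1$ is affine, flat and quasi-finite. As $R$ is complete, it has an
open and closed finite subgroup $G_1^{\rm f}$ with the same special fiber. The
generic fiber of $G_1^{\rm f}$ is $\mu_{\La_1,K}$ for some $\La_1\subseteq\La$. The
map $\Sp B_1\to\Sp B_2$ is a $G_1^{\rm f}$-torsor, because it is one modulo every
power of $\pi$. Hence the pull-back of $\T_{Y'}\to\T_Y$ to $B_2$ is induced from a
$\mu_{\La_1}$-torsor.

Suppose that $\La_1\neq\La$, and choose a surjection $\chi:\La\to\Z/p\Z$ which kills
$\La_1$. Pulling back along the points of \ref{prop:torus}(ii), we see that
$e_{\chi(x)}(T)$ is trivial in $U/U^p$ for all $x\in\vp^*\M$. But
$\chi(\M)=u^lk[[u]]$ is admissible, so $(p-1)l\le e$. Since
$u^{pl}\in\chi(\vp^*\M)$, this contradicts \ref{lem:rankone}. Thus $G_1$ is finite.
It is unipotent because $(\cE_1)_k$ is.

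\step{Calculation of $\M(G_1)$.}
Put $\M_1=\M(G_1)$ and $\widetilde H=\cE_2(A)\cap(Y\otimes U)$. Since
$H^1(A,\cE_1)=0$, we have $H(G_1)=\rho(\widetilde H)$. In particular
$\M\subseteq\M_1$, by \ref{prop:torus}(ii). By facts (a) and (b), Lemma
\ref{lem:pr} applies to $\widetilde H$. So every $w\in Q(G_1)$ has a lift
$\widetilde w\in Y\otimes\cW$ with $E_p(\widetilde w;T)\in\widetilde H$.

Write this point as $\prod_ie_{x_i}(a_i)$, with $(x_i)$ an adapted basis of
$\vp^*\fN$ and $a_i\in TA$. The coefficient of $T$ shows that $\widetilde w_0$ is the
reduction modulo $E$ of some $x\in\vp^*\fN$. So $\widetilde w=\kappa(x)+Vw'$, and
$E_p(w';T^p)\in\widetilde H$. Fact (a), applied to $T\mapsto T^p$, gives
$E_p(w';T)\in\widetilde H$. We have proved that
\[
Q(G_1)\subseteq\kappa(\vp^*\M)+\theta(Q(G_1)).
\]

Now let $x\in J(G_1)$. We can write $\kappa(x-x_0)=\theta(w)$ with $x_0\in\vp^*\M$
and $w\in Q(G_1)$. By \eqref{eq:exact}, there is $m\in\La\otimes u\fS$ with
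$x-x_0=Em$ and $w=\kappa\vp(m)$. Then $m\in\M_1$. In view of \ref{prop:lattice}, we
obtain
\[
\vp^*\M_1=\vp^*\M+E\M_1 .
\]
So multiplication by $E$ maps $\M_1/\M$ onto $\vp^*\M_1/\vp^*\M$. The length of the
target is $p$ times that of the source, hence $\M_1=\M$.
\end{proof}

\begin{prop}\label{prop:unique}
If $G$ is a unipotent model with $\M(G)=\M$, then $G=G_1$.
\end{prop}

\begin{proof}
Let $(x_i)$ be an adapted basis of $\vp^*\fN$, so that
$B_2=R\langle T_1,\dots,T_n\rangle$. The $G_1$-torsor $\Sp B_1\to\Sp B_2$ induces the
$\mu_\La$-torsor with class $\prod_ie_{\rho(x_i)}(T_i)$. Each $\rho(x_i)$ lies in
$\vp^*\M=J(G)$, so this class also comes from a $G$-torsor $P$ over $B_2$.

The two torsors are thus isomorphic after inverting $\pi$. Since $B_1$ is normal and
$P$ is finite over $B_2$, the isomorphism extends to a morphism $\Sp B_1\to P$. Over
the origin it gives $G_1\to P_0$, and the image of the unit section identifies $P_0$
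with $G$. This is a model map $G_1\to G$. It is an isomorphism, because
$d(G_1)=c(\M)=d(G)$ by \ref{prop:lattice}.
\end{proof}

\begin{rem}
The construction gives equations for $G$. Let $(y_i)$ and $(x_i)$ be adapted bases of
$\fN'$ and $\vp^*\fN$. Then
$G=\Sp R\langle T_1,\dots,T_n\rangle/(f_1,\dots,f_n)$, where the $f_i$ are determined
by the identity $\prod_ie_{y_i}(T_i)=\prod_ie_{x_i}(f_i)$ in $\T_Y$.
\end{rem}

\subsection{The Kummer sequence of a model}\label{sub:final}

We no longer assume that $R$ is complete. The ring $\fS$ and the lattices refer to
its completion $\widehat R$. The Hopf algebra of a model is an $R$-lattice in a fixed
finite-dimensional $K$-vector space. So base change identifies the models over $R$
with those over $\widehat R$.

\begin{thm}\label{thm:kummer}
Let $R$ be any d.v.r.\ with residue characteristic $p$.
\begin{itemize}
\item[(i)] Every model $G$ of $\mu_{p^n,K}$ fits in an exact sequence
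$0\to G\to\cE_1\to\cE_2\to0$ with generic fiber \eqref{eq:kummer}. The $\cE_i$ are
smooth and affine with connected fibers, and are obtained from $\G_{m,R}^n$ by
finitely many N\'eron blow-ups along smooth connected subgroups.
\item[(ii)] If $k$ is separably closed, the same holds for every model of
$\mu_{\La,K}$ with $|\La|=p^n$. The generic fiber is then an isogeny of split tori of
dimension $n$.
\item[(iii)] In both cases, every $G$-torsor over a local $R$-algebra is a pull-back
of $\cE_1\to\cE_2$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $R$ is complete, and write $G$ as in \eqref{eq:unip}. By
\ref{prop:lattice}, \ref{prop:isogeny} and \ref{prop:unique}, $G^{\rm u}$ is the
kernel of an isogeny $\cE_1^{\rm u}\to\cE_2^{\rm u}$, attached to a surjection
$\rho^{\rm u}:Y^{\rm u}\to\La/\La_0$. Let $|\La_0|=p^r$ and
$Y=Y^{\rm u}\oplus\Z^r$. Choose $\rho:Y\to\La$ which lifts $\rho^{\rm u}$ on the
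first summand and maps the second onto $\La_0$. In the cyclic case
$(1,p,\dots,p^{n-1})$ is such a choice. The projection
$Y'=\ker\rho\to\ker\rho^{\rm u}$ is onto, hence split. Put
\[
\cE_1=\cE_1^{\rm u}\times_{\T_{\ker\rho^{\rm u}}}\T_{Y'},\qquad
\cE_2=\cE_2^{\rm u}\times_{\T_{Y^{\rm u}}}\T_Y .
\]
Then $\cE_i\simeq\cE_i^{\rm u}\times\G_m^r$. The natural map $\cE_1\to\cE_2$ is an
extension of $\cE_1^{\rm u}\to\cE_2^{\rm u}$ by an isogeny of tori, and its kernel is
$G$ by \eqref{eq:unip}. In the cyclic case, let $b_i$ be the standard basis of $Y$.
The basis $pb_1-b_2,\dots,pb_{n-1}-b_n,pb_n$ of $Y'$ identifies the generic fiber
with \eqref{eq:kummer}.

For general $R$, the centers of the blow-ups lie in the special fibers. So the same
blow-ups can be performed over $R$, and they commute with completion. The generic
isogeny extends, is faithfully flat and has kernel $G$, because this is so after the
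faithfully flat base change to $\widehat R$. This proves (i) and (ii).

Let $A'$ be a flat local $R$-algebra. If $\pi$ is a unit of $A'$, then
$H^1(A',\cE_1)=0$ by Hilbert 90. Otherwise it vanishes by the proof of
\ref{prop:torus}(iii), which uses the coordinates only over the completion of $A'$.
This gives (iii) for $A'$. For an arbitrary local algebra, embed $G$ in some $\GL_N$.
As $\GL_N$-torsors over local rings are trivial, any $G$-torsor is pulled back from a
local ring of $\GL_N/G$. That ring is flat over $R$, so the previous case applies.
\end{proof}

\begin{rem}
For arbitrary $k$ and $\La$, apply (ii) over the strict henselization and descend.
This gives the exact sequence after a finite unramified extension of $K$. We do not
know whether the extension is needed for noncyclic $\La$.
\end{rem}

\subsection{Classification of models}

For a model $G$ written over $\widehat R$ as in \eqref{eq:unip}, let
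$\M(G)\subseteq\La\otimes\fS$ be the inverse image of $\M(G^{\rm u})$.

\begin{thm}\label{thm:class}
Let $R$ be any d.v.r.\ with residue characteristic $p$, and let $\La$ be any finite
abelian $p$-group. Then $G\mapsto\M(G)$ is a bijection from the models of
$\mu_{\La,K}$ to the admissible lattices in $\La\otimes\fS$. Two models are isomorphic
as group schemes if and only if an automorphism of $\La$ carries one lattice to the
other. For cyclic $\La$ this means that the lattices are equal.
\end{thm}

\begin{proof}
We may assume that $R$ is complete. By \eqref{eq:unip} and \ref{lem:unip} it suffices
to treat unipotent models and lattices. Under \eqref{eq:hyp}, the map is surjective
by \ref{prop:isogeny} and injective by \ref{prop:unique}.

In general let $C'$ be the completed strict henselization of $C$, and put
$\fS'=C'[[u]]$ and $R'=\fS'/E\fS'$. The lift $\vp$ extends uniquely to $C'$, and it
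commutes with the absolute Galois group of $k$. By definition
$\M(G)\fS'\subseteq\M(G_{R'})$. Both lattices have colength $d(G)$, so they are equal.
Since $G_{R'}$ determines $G$, injectivity follows.

Given $\M$, the model over $R'$ with lattice $\M\fS'$ is unique, hence Galois stable.
For some $N$ its Hopf algebra lies between $\pi^N\mathcal O(\mu_{\La,R'})$ and
$\pi^{-N}\mathcal O(\mu_{\La,R'})$. By Galois descent modulo $\pi^{2N}$ it comes from
a model $G$ over $R$, and then $\M(G)=\M$.

Finally, the bijection is equivariant for
$\operatorname{Aut}(\mu_{\La,K})=\operatorname{Aut}(\La)$. For cyclic $\La$ this group
acts by scalars, so it fixes every lattice.
\end{proof}

The parameters $(m,n,a)$ of \cite{To} have the following analogue. Fix a set
$\Sigma\subseteq C$ of representatives of $k$ which contains $0$.

\begin{cor}
The isomorphism classes of group schemes which are models of $\mu_{p^n,K}$ correspond
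bijectively to the following data: integers $v_1\ge\dots\ge v_n\ge0$ and coefficients
$c_{ijm}\in\Sigma$ such that the elements
\[
m_i=p^{i-1}u^{v_i}+\sum_{j<i}\ \sum_{v_i<m<v_j}p^{j-1}c_{ijm}u^m,\qquad 1\le i\le n,
\]
generate an admissible ideal of $\fS/p^n\fS$ of colength $\sum_iv_i$.
\end{cor}

\begin{proof}
Given an admissible ideal, define $L_v$, $v_i$ and $m_i$ as in the proof of
\ref{prop:pres}, now allowing $v_i=0$. The sums $\sum_{j:\,v_j>m}p^{j-1}c_j$, with
$c_j\in\Sigma$, form a set of representatives of $C/p^nC$ modulo $L_m$. Reducing the
higher coefficients of $m_i$ one after another gives the stated form. It is unique,
since the lowest coefficient of the difference of two choices, say that of $u^m$,
would lie in $L_m$.

Conversely, for data as in the statement, $L_v$ contains $p^{i-1}$ whenever
$v_i\le v$. The condition on the colength shows that these elements generate $L_v$.
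So the data are those attached to the ideal.
\end{proof}

\section{Reduction on the special fiber}

The special fiber of a model bounds from below the dimension of any smooth group
scheme containing it. This shows that \ref{thm:kummer} is optimal.

\begin{prop}\label{prop:sharp}
Suppose that $e\ge p^n$, for instance that $R$ has characteristic $p$. Then
$\mu_{p^n,K}$ has a model with special fiber $\alpha_{p,k}^n$. This model is not a
closed subgroup of any smooth $R$-group scheme of relative dimension less than $n$.
\end{prop}

\begin{proof}
Put $l_i=1+p+\dots+p^{n-i}$ and $\lb_i=\pi^{l_i}$ for $1\le i\le n$. Then
$l_{i-1}>pl_i$ for $i\ge2$, and $(p-1)l_i<e$ for all $i$. The isogeny
\eqref{eq:kummer} extends to a homomorphism
$\prod_i\cG^{(\lb_i)}\to\prod_i\cG^{(\lb_i^p)}$ with coordinates
\[
\frac{(1+\lb_iT_i)^p(1+\lb_{i-1}T_{i-1})^{-1}-1}{\lb_i^p}\equiv T_i^p\pmod\pi ,
\]
where the second factor is omitted for $i=1$. Its kernel is affine and flat, and both
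its fibers have order $p^n$, so it is finite. The special fiber is $\alpha_{p,k}^n$,
whose Lie algebra has dimension $n$.
\end{proof}

\end{document}
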